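# A short proof of the sharp spectral flow estimate on contact three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a$ be a contact form on a closed three-manifold. Tsai proved that, for an adapted metric, the spectral flow of the spin-c Dirac operators from $A_0$ to $A_0-ira$ is $\frac{r^2}{32\pi^2}\int a\wedge da+O(r^{3/2}(\log r)^{-1/2})$. Savale's microlocal work improved the remainder to the sharp $O(r)$. We give a short elementary proof of the sharp estimate, for every metric. A commutator identity shows that the density of the smoothed spectral flow is almost invariant under the Reeb flow. This reduces its computation to the round sphere.

## 1. Introduction

Let $Y$ be a closed oriented three-manifold with a one-form $a$ such that $a\wedge da>0$. Fix a Riemannian metric $g$, a spin-c structure with spinor bundle $S$, and a unitary connection $A_0$ on $\det S$. Let $D_r$ be the Dirac operator of $A_0-ira$, and let $\operatorname{sf}(r)$ be the spectral flow of $(D_s)_{0\le s\le r}$. As in [Ts], Clifford multiplication satisfies $\operatorname{cl}(e_1)\operatorname{cl}(e_2)=-\operatorname{cl}(e_3)$ in an oriented orthonormal frame.

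**Theorem.** *There is a constant $C=C(Y,a,g,A_0)$ such that*
$$
\Big|\operatorname{sf}(r)-\frac{r^2}{32\pi^2}\int_Y a\wedge da\Big|\le Cr\qquad\text{for all } r\ge1 .
$$

### Previous results

For general one-forms, Taubes [Ta] obtained the remainder $O(r^{3/2+\delta})$ for some $\delta<\frac12$, and Savale [S1] obtained $o(r^{3/2})$.

The main theorem of Tsai [Ts, Theorem B] gives $O(r^{3/2}(\log r)^{-1/2})$ when $a$ is contact and $g$ is *adapted*, meaning that $|a|=1$ and $da=2{*a}$. The proof uses a chain of maximum principle and Cauchy integral estimates, a heat parametrix built on Mehler's kernel, and a cancellation argument along eigenvalue curves.

The best known bound is due to Savale [S2, Theorem 1.2]. In dimension three it says that $\dim\ker D_r$ and the eta invariant of $D_r$ are $O(r)$, for every metric. With the Atiyah–Patodi–Singer theorem [APS], this gives the Theorem. Savale's proof also covers higher dimensions. It uses a Birkhoff normal form constructed with Koszul complexes, almost analytic continuation, and trace expansions from local index theory. Refinements under dynamical hypotheses [S3, S4] build on the same machinery.

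### What is new

The contribution here is the proof. It uses no heat kernel, parametrix, microlocal analysis or index theorem, and it assumes no estimate from the papers above. It contains Tsai's Theorem B with a better remainder and without the hypothesis on the metric. We also recover the other two main results of [Ts]: Theorem C is a case of Lemma 2, and Theorem D is strengthened in §7.

The idea is as follows. Up to $O(r)$, the spectral flow is the integral in $r$ of a trace that is determined by the local geometry. Moving a cutoff function along the Reeb flow changes the corresponding piece of this trace by only $O(1)$. We transplant a Darboux chart of $Y$, with its metric, into the standard contact sphere. We then move the cutoff along the Hopf flow into a region where the metric is round, and there the trace is explicit.

Several ingredients have precedents. The Weitzenböck argument in Lemma 1 and the smoothing of the spectral flow follow [Ta, Ts]. Bounds like Lemma 2 were proved on $\mathbb R^3$ by Erdős and Solovej [ES2], and the spectrum in §5 is known [ES1]. Localization by finite propagation speed is the method of [CGT]. Comparing a conserved local current in two systems by joining them is an idea from physics; see [KS].

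### Standard facts used

We use the Weitzenböck formula, the interior $H^2$ estimate for elliptic operators, the Sobolev embedding $H^2\subset C^0$, the Peter–Weyl theorem for $SU(2)$, Poisson summation, and the following three facts.

* **Darboux's theorem** [G, Theorem 2.5.1]. Any two contact forms in dimension three are locally diffeomorphic.
* **Finite propagation speed** [C]. For a Dirac operator $D$ on a closed manifold, $e^{itD}u$ is supported within distance $|t|$ of $\operatorname{supp}u$.
* **Rellich's theorem** [K, Theorem VII.3.9]. Suppose $D_0$ is self-adjoint with compact resolvent and $T$ is bounded and self-adjoint. Then $D_0+sT$ has an orthonormal eigenbasis $\psi_j(s)$ and eigenvalues $\lambda_j(s)$ that are real analytic in $s\in\mathbb R$.

Throughout, $r\ge1$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Constants may depend on the geometry and on fixed auxiliary functions. They never depend on $r$, on an eigenvalue, or on a spinor.

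## 2. Four identities and an $L^2$ estimate

Identify vectors and covectors using $g$. Since $Y$ is parallelizable, we may fix a global oriented orthonormal frame $e_1,e_2,e_3$. Put $\sigma=-i\operatorname{cl}$. Then the $\sigma_k=\sigma(e_k)$ are Pauli matrices, with $\sigma_1\sigma_2=i\sigma_3$. The connection on $S$ is $\nabla=\nabla^0-\frac{ir}2a$, and
$$
D=D_r=i\sum_k\sigma_k\nabla_{e_k}=D_0+\tfrac r2\sigma(a).
$$
The induced connection on $\operatorname{End}S$ does not depend on $r$.

Let $v$ be the Reeb field, defined by $a(v)=1$ and $\iota_vda=0$. The field $B=*da$ is a positive multiple of $v$. For a function $f$ and a vector field $X$,
$$
[D,f]=i\sigma(df),\tag{1}
$$
$$
D\sigma(X)+\sigma(X)D=2i\nabla_X+R,\tag{2}
$$
$$
[D,\nabla_X]=-\tfrac r2\sigma(\iota_Xda)+i\sum_k\sigma_k\nabla_{X_k}+R,\qquad X_k=\nabla_{e_k}X,\tag{3}
$$
$$
D^2=\nabla^*\nabla-\tfrac r2\sigma(B)+R.\tag{4}
$$
In each line, $R$ denotes some bundle endomorphism independent of $r$. Identities (1) and (2) follow from the Leibniz rule, and (4) is the Weitzenböck formula. For (3), commuting derivatives gives $[D,\nabla_X]=i\sum_k\sigma_k\big(F(e_k,X)+\nabla_{X_k}\big)$, where $F=F^0-\frac{ir}2da$ is the curvature of $\nabla$.

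Let $n=B/|B|$, and let $P=\frac12(1-\sigma(n))$ be the projection onto the $(-1)$-eigenbundle of $\sigma(n)$.

**Lemma 1.** *Let $\psi$ be a smooth spinor, and put $\beta=P\psi$ and $E=\|\psi\|+\|D\psi\|$. Then*
$$
\|\nabla\psi\|\le C\sqrt r\,E,\qquad \sqrt r\,\|\beta\|+\|\nabla\beta\|+\|\nabla_v\psi\|\le CE .
$$

*Proof.* The first bound follows by applying (4) to $\psi$ and pairing with $\psi$.

Next apply (4) to $\beta$ and pair with $\psi$. Since $\beta=P\beta$,
$$
\langle\nabla^*\nabla\beta,\psi\rangle=\|\nabla\beta\|^2+\langle[\nabla^*\nabla,P]\beta,\psi\rangle,
\qquad
\big|[\nabla^*\nabla,P]\beta\big|\le C(|\nabla\beta|+|\beta|).
$$
Also $\sigma(B)\beta=-|B|\beta$. Therefore
$$
\|\nabla\beta\|^2+\frac r2\int_Y|B||\beta|^2\le|\langle D\beta,D\psi\rangle|+C\|\psi\|\big(\|\nabla\beta\|+\|\psi\|\big).\tag{5}
$$
As $|D\beta|\le\sqrt3\,|\nabla\beta|$, the right side is at most $\frac12\|\nabla\beta\|^2+CE^2$. Since $B$ vanishes nowhere, this bounds $\sqrt r\|\beta\|$ and $\|\nabla\beta\|$.

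Finally, $\sigma(n)\psi=\psi-2\beta$, so $\|D\sigma(n)\psi\|\le CE$. By (2), $\|\nabla_n\psi\|\le CE$, and $v=|v|n$. ∎

## 3. Counting eigenvalues

Let $V(r,\lambda)$ be the span of the eigenspinors of $D_r$ with eigenvalues in $[-\lambda,\lambda]$.

**Lemma 2.** *For $r,\lambda\ge1$ and $\psi\in V(r,\lambda)$,*
$$
\sup_Y|\psi|^2\le C\lambda(r+\lambda^2)\|\psi\|^2 .
$$
*Consequently, the eigenvalues $\lambda_j$ of $D_r$, listed with multiplicity, satisfy*
$$
\dim V(r,\lambda)\le Cr\lambda^3,\qquad \sum_j(1+|\lambda_j|)^{-4}\le Cr.\tag{6}
$$

*Proof.* Choose finitely many coordinate cubes $[-2\delta,2\delta]^3$ in which $v=\partial/\partial x_3$ and $S$ is unitarily trivialized, such that the inner cubes $[-\delta,\delta]^3$ cover $Y$. Let $z$ be a point of an inner cube. Let $Q$ be the cube with center $z$ and half-side $\rho=\delta(r+\lambda^2)^{-1/2}$.

On each full $x_3$-segment $I$ of the chart, the fundamental theorem of calculus gives
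$$
\sup_I|\psi|^2\le C\int_I\big(|\psi|^2+|\psi||\nabla_v\psi|\big).
$$
Each such segment meets $Q$ in length at most $2\rho$. Integrating in $x_1,x_2$ and using Lemma 1 with $E\le2\lambda\|\psi\|$, we get
$$
\int_Q|\psi|^2\le C\rho\lambda\|\psi\|^2.\tag{7}
$$

Let $\ell$ be the linear function of the coordinates with $d\ell=a$ at $z$. By (1),
$$
e^{-ir\ell/2}(\rho D)e^{ir\ell/2}=\rho D_0+\tfrac{r\rho}2\sigma(a-d\ell).
$$
In the variable $y=(x-z)/\rho\in[-1,1]^3$, this operator is uniformly elliptic. Its coefficients and their derivatives are uniformly bounded, because $a-d\ell$ vanishes at $z$ and $r\rho^2\le\delta^2$. The interior $H^2$ estimate for its square and the Sobolev embedding give
$$
|\psi(z)|^2\le C\rho^{-3}\int_Q\big(|\psi|^2+\rho^4|D^2\psi|^2\big).
$$
Apply (7) to $\psi$ and to $D^2\psi\in V(r,\lambda)$. Since $\rho^2\|D^2\psi\|\le\delta^2\|\psi\|$, we obtain $|\psi(z)|^2\le C\rho^{-2}\lambda\|\psi\|^2$, as claimed.

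The evaluation map $V(r,\lambda)\to S_z$ has rank at most two, so its squared Hilbert–Schmidt norm is at most twice its squared operator norm. Thus $\sum|\psi_j(z)|^2\le C\lambda(r+\lambda^2)$ for an orthonormal basis $(\psi_j)$ of $V(r,\lambda)$. Integrating over $Y$ gives the first bound in (6). Summing over dyadic ranges of $|\lambda_j|$ gives the second. ∎

## 4. The current

Fix a real Schwartz function $\phi$ on $\mathbb R$. For a one-form $b$, define
$$
J_r(b)=\operatorname{Tr}\big(\phi(D_r)\sigma(b)\big)=\sum_j\phi(\lambda_j)\langle\sigma(b)\psi_j,\psi_j\rangle,
$$
where $(\psi_j)$ is an orthonormal eigenbasis of $D_r$. The next lemma is the key step.

**Lemma 3.** *For every smooth real function $f$ on $Y$, we have $J_r\big((vf)\,a\big)=O(1)$.*

*Proof.* The one-form $(vf)a-df$ annihilates $v$. Since $da$ is nondegenerate on $\ker a$, there is a smooth vector field $X$ with
$$
(vf)\,a=df+\iota_Xda .
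$$
Let $\psi$ be a unit eigenspinor with eigenvalue $\lambda$, so that $E=1+|\lambda|$. We have $\langle[D,T]\psi,\psi\rangle=0$ for every differential operator $T$. Hence (1) and (3) give
$$
\frac r2\big\langle\sigma\big((vf)a\big)\psi,\psi\big\rangle=i\sum_k\langle\sigma_k\nabla_{X_k}\psi,\psi\rangle+O(1).\tag{8}
$$

We claim that each summand is $O(E^2)$. Fix $k$, and put $Z=X_k$, $m=g(e_k,n)$ and $N=\sigma_k-m$. The relation $\sigma_k\sigma(n)+\sigma(n)\sigma_k=2m$ implies $(1-P)N(1-P)=0$. So $\sigma_k=m+PN+(1-P)NP$, and
$$
\langle\sigma_k\nabla_Z\psi,\psi\rangle
=\langle\nabla_{mZ}\psi,\psi\rangle+\langle N\nabla_Z\psi,\beta\rangle+\langle NP\nabla_Z\psi,\psi-\beta\rangle .
$$

* By (2), the first term equals $-i\lambda\langle\sigma(mZ)\psi,\psi\rangle+O(1)$, which is $O(E)$.
* By Lemma 1, the second is bounded by $C\|\nabla\psi\|\|\beta\|\le CE^2$.
* By Lemma 1, the third is $O(E)$, because $P\nabla_Z\psi=\nabla_Z\beta-(\nabla_ZP)\psi$.

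This proves the claim. Now (8) and (6) give
$$
\big|J_r((vf)a)\big|\le\frac Cr\sum_j(1+|\lambda_j|)^2|\phi(\lambda_j)|\le C.\qquad∎
$$

From now on we assume that
$$
\int_{\mathbb R}\phi=1,\qquad\operatorname{supp}\hat\phi\subset(-\varepsilon,\varepsilon),
$$
where $\hat\phi(t)=\int\phi(x)e^{-itx}dx$. The number $\varepsilon\in(0,1)$ will be fixed in §6, independently of $r$.

**Locality.** *Suppose that Dirac operators on two closed manifolds are identified, together with their metrics and Clifford bundles, on open sets containing the closed $\varepsilon$-neighborhoods of $\operatorname{supp}b$. Then they give the same value of $J_r(b)$.*

Indeed, by finite propagation speed and uniqueness of solutions of $\partial_tu=iDu$, the operators $e^{itD}\sigma(b)$ coincide for $|t|\le\varepsilon$. Hence so do the operators $\phi(D)\sigma(b)=\frac1{2\pi}\int\hat\phi(t)e^{itD}\sigma(b)\,dt$.

## 5. The round sphere

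Give $S^3=SU(2)$ the unit round metric $g_\circ$. Orient it by a left-invariant orthonormal frame with $[e_1,e_2]=-2e_3$ and cyclic permutations. Let $a_\circ$ be the one-form dual to $e_3$. Then $da_\circ=2{*a_\circ}$ and $\int a_\circ\wedge da_\circ=4\pi^2$. The Reeb field is $e_3$. Its flow $\Phi_t$ is the Hopf flow, and $\Phi_\pi(x)=-x$.

Let $D_r^\circ$ and $J_r^\circ$ be the operator and the current for the spin structure, with $A_0$ trivial.

**Lemma 4.** *For $h\in C^\infty(S^3)$, we have $J^\circ_r(ha_\circ)=\dfrac r{8\pi^2}\displaystyle\int_{S^3}h\,a_\circ\wedge da_\circ+O(1)$.*

*Proof.* The operator $\phi(D_r^\circ)\sigma(a_\circ)$ commutes with left translations, so the trace of its kernel on the diagonal is constant. It therefore suffices to prove that $J_r^\circ(a_\circ)=\frac r2+O(1)$.

In the left-invariant trivialization, the spin connection is $\nabla^0_{e_k}=e_k+\frac i2\sigma_k$. The operators $L_k=-\frac i2e_k$ satisfy $[L_1,L_2]=iL_3$ and cyclic permutations. With $L_\pm=L_1\pm iL_2$,
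$$
D_r^\circ+\frac12=\begin{pmatrix}\frac r2-1-2L_3&-2L_-\\-2L_+&-\frac r2-1+2L_3\end{pmatrix}.
$$
By Peter–Weyl, $L^2(S^3)$ is the sum over $q\ge1$ of $q$ copies of the irreducible representation of dimension $q$. That representation has an orthonormal basis $w_1,\dots,w_q$ with
$$
2L_3w_p=(q+1-2p)w_p,\qquad L_-w_p=\sqrt{p(q-p)}\,w_{p+1},\qquad L_+=L_-^* .
$$
On each copy, $D_r^\circ+\frac12$ decomposes as follows.

* The vector $(w_1,0)$ has eigenvalue $\frac r2-q$. It is fixed by $\sigma(a_\circ)=\sigma_3$.
* The vector $(0,w_q)$ has eigenvalue $-\frac r2-q$, whose square is at least $2r$.
* For $1\le p<q$, the span of $(w_{p+1},0)$ and $(0,w_p)$ is invariant. On it the operator is traceless, with square
$$
(\tfrac r2-q+2p)^2+4p(q-p)=(\tfrac r2-q)^2+2rp\ge2r .
$$

The eigenvalues $\lambda$ of $D_r^\circ$ in the last two cases satisfy $\lambda^2\ge r/4$. By (6), they contribute at most $\frac4r\sum_j\lambda_j^2|\phi(\lambda_j)|=O(1)$ to the current. Thus
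$$
J_r^\circ(a_\circ)=\sum_{q\ge1}q\,\phi\big(\tfrac{r-1}2-q\big)+O(1).
$$
Extending the sum to all $q\in\mathbb Z$ changes it by $O(1)$. Since $\hat\phi$ is supported in $(-1,1)$, Poisson summation shows that the extended sum equals
$$
\int x\,\phi\big(\tfrac{r-1}2-x\big)\,dx=\frac r2+O(1).\qquad∎
$$

## 6. Proof of the Theorem

**Step 1: the current on $Y$.** We show that, for a sufficiently small fixed $\varepsilon$,
$$
J_r(a)=\frac r{8\pi^2}\int_Ya\wedge da+O(1).\tag{9}
$$

By Darboux's theorem, $Y$ is covered by finitely many open sets, each identified with a ball $U\subset S^3$ so that $a=a_\circ$ on $U$ and $U\cap(-U)=\emptyset$. These identifications preserve orientation. Take a subordinate partition of unity, and let $\chi\in C_c^\infty(U)$ be one of its members.

Over the ball $U$, identify the spin-c structure with the one induced by the spin structure. Then $A_0$ becomes an imaginary one-form on $U$. Choose $\theta\in C_c^\infty(U;[0,1])$ equal to $1$ on a smaller open ball containing $\operatorname{supp}\chi$. Equip $S^3$ with the contact form $a_\circ$ and with the metric and base connection
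$$
g'=\theta g+(1-\theta)g_\circ,\qquad A_0'=\theta A_0 .
$$
Let $D_r'$ and $J_r'$ be the resulting operator and current. For all $r$, the operator $D_r'$ agrees with $D_r$ on a fixed neighborhood of $\operatorname{supp}\chi$, and with $D_r^\circ$ on $-U$.

The function $\chi^-=\chi\circ\Phi_\pi$ has compact support in $-U$. By locality, if $\varepsilon$ is small enough, then
$$
J_r(\chi a)=J_r'(\chi a_\circ),\qquad J_r'(\chi^-a_\circ)=J_r^\circ(\chi^-a_\circ).
$$
Fix one such $\varepsilon$ for all members of the partition, and then fix $\phi$.

The Reeb field of $a_\circ$ is $e_3$ whatever the metric, and
$$
\chi^--\chi=e_3f,\qquad\text{where } f=\int_0^\pi\chi\circ\Phi_t\,dt .
$$
Lemma 3, applied to $(S^3,a_\circ,g',A_0')$, gives $J_r'(\chi a_\circ)=J_r'(\chi^-a_\circ)+O(1)$. Using Lemma 4 and $\Phi_\pi^*a_\circ=a_\circ$, we conclude that
$$
J_r(\chi a)=J_r^\circ(\chi^-a_\circ)+O(1)=\frac r{8\pi^2}\int_Y\chi\,a\wedge da+O(1).
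$$
Summing over the partition of unity proves (9).

**Step 2: integration in $r$.** Let $\lambda_j(s)$ and $\psi_j(s)$ be the analytic eigenvalues and eigenspinors of $D_s$. Then
$$
\lambda_j'=\tfrac12\langle\sigma(a)\psi_j,\psi_j\rangle.\tag{10}
$$
These derivatives are uniformly bounded, so only finitely many branches meet zero on $[0,r]$. With $\Theta=\mathbf 1_{[0,\infty)}$,
$$
\operatorname{sf}(r)=\sum_j\big(\Theta(\lambda_j(r))-\Theta(\lambda_j(0))\big).
$$
Other conventions for zero eigenvalues at the endpoints change this by $O(r)$, by (6).

Write $\Theta(x)=\int_{-\infty}^x\phi+H(x)$. Since $\int\phi=1$, we have $|H(x)|\le C(1+|x|)^{-4}$. By (10),
$$
\operatorname{sf}(r)-\operatorname{sf}(1)=\frac12\int_1^rJ_s(a)\,ds+\sum_jH(\lambda_j(r))-\sum_jH(\lambda_j(1)).
$$
The bound (6) justifies exchanging sum and integral, and shows that the last two sums are $O(r)$. By (9), the first term on the right is $\frac{r^2}{32\pi^2}\int_Ya\wedge da+O(r)$. This proves the Theorem. ∎

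The order of the remainder is optimal, as was observed in [S1]. On the round sphere, §5 shows that $\operatorname{sf}$ jumps by $q$ at $r=2q+1$.

## 7. Tsai's spectral asymmetry theorem

This section is not needed for the Theorem. Put $t=20r^{-1}\log r$ and
$$
\dot\eta(r)=2\sqrt{t/\pi}\sum_{0<|\lambda_j(r)|<\sqrt r/3}\operatorname{sign}(\lambda_j(r))\int_{|\lambda_j(r)|}^{\sqrt r/3}e^{-tu^2}du,
\qquad\kappa=\frac1{32\pi^2}\int_Ya\wedge da .
$$
Theorem D of [Ts] states that $\operatorname{sf}(r)-\kappa r^2-\dot\eta(r)=O(r(\log r)^{9/2})$ for adapted metrics. The logarithm can be removed.

**Corollary.** *If $g$ is adapted, then $\dot\eta(r)=O(r)$. Hence $\operatorname{sf}(r)-\kappa r^2-\dot\eta(r)=O(r)$.*

*Proof.* Here $n=a$ and $|B|=2$, so (10) reads $\lambda_j'=\frac12-\|P\psi_j\|^2$. For a unit eigenspinor of $D_s$ with eigenvalue $\lambda$, we have $\langle D\beta,D\psi\rangle=\lambda^2\|\beta\|^2$. So (5) gives $(s-\lambda^2)\|\beta\|^2\le C$, and therefore
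$$
|\lambda_j'(s)-\tfrac12|\le C/s\qquad\text{whenever } s\ge1 \text{ and }\lambda_j(s)^2\le s/2.\tag{11}
$$

Let $r$ be large and $|w|\le\sqrt r/3$. On the interval $I$ with endpoints $r$ and $r-2w$, put
$$
\mu_j(s)=\lambda_j(s)-w+\tfrac12(r-s).
$$
Its values at the endpoints are $\lambda_j(r)-w$ and $\lambda_j(r-2w)$. Wherever $|\mu_j|\le1$, (11) applies and gives $|\mu_j'|\le C/r$. Since $|I|\le\sqrt r$, any $\mu_j$ with a zero in $I$ satisfies $|\mu_j|<1$ throughout $I$. The number of such $j$ is thus at most $\dim V(r-2w,1)=O(r)$. Every other $\mu_j$ has the same sign at both endpoints. Using the Theorem and $w^2\le r$, we get, uniformly in $w$,
$$
G(w):=\sum_j\big(\Theta(\lambda_j(r)-w)-\Theta(\lambda_j(0))\big)=\operatorname{sf}(r-2w)+O(r)=\kappa r^2-4\kappa rw+O(r).
$$
Hence, for $0<u\le\sqrt r/3$,
$$
\begin{aligned}
\Delta(u)&:=\#\{j:0<\lambda_j(r)<u\}-\#\{j:-u\le\lambda_j(r)<0\}\\
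&=2G(0)-G(u)-G(-u)-\dim\ker D_r=O(r).
\end{aligned}
$$
Finally, $\dot\eta(r)=2\sqrt{t/\pi}\int_0^{\sqrt r/3}e^{-tu^2}\Delta(u)\,du$, and the weight $2\sqrt{t/\pi}\,e^{-tu^2}$ has integral $1$ over $(0,\infty)$. ∎
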